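\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{exs}{\begin{trivlist}\item[]{\bf Examples:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{Spinors, little Weyl groups and the support of mirror branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
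\maketitle

\section{Introduction}
Mirror symmetry is expected to turn a holomorphic Lagrangian in the moduli space ${\mathcal M}$ of $G$-Higgs bundles into a sheaf on the moduli space for the Langlands dual group, by a Fourier--Mukai transform along the fibres of the integrable system \cite{KW},\cite{DP}. The support of the mirror is fixed by knowing which fibres the Lagrangian meets, and how. But Lagrangians usually arise as conormal bundles over the moduli space of stable bundles, and in that description the fibres are hard to see.

Gaiotto \cite{Gai} attached such a subvariety to each symplectic representation $V$ of $G$. It consists of the Higgs fields $\mu(\psi)$, where $\mu$ is the moment map and $\psi$ is a holomorphic spinor with values in $V$. Hitchin \cite{H} raised the question of its morphisms to the torus fibres and worked out examples built from $SL(2,\C)$. For $V=\C^2$ the Lagrangian lies in the nilpotent cone. For $\C^2\otimes\C^2\otimes\C^2$ it lies over a diagonal in the base. For $S^3\C^2$ it meets the generic fibre, in points of order $3$. He left open whether the points for higher symmetric powers must also have finite order.

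The general construction was studied in \cite{GR}, and Branco \cite{Br} has treated the defining representation of $Sp(2n,\C)$. There are parallel results and conjectures for real forms \cite{H2},\cite{BS} and for spherical varieties \cite{HLM}, which now form part of relative Langlands duality \cite{BZSV}. These cases, like the three above, are {\it multiplicity free}: every invariant of $\psi$ is algebraic over those of $\mu(\psi)$, so that one can hope to rebuild the spinor from the spectral curve. Very few representations have this property.

Here we determine the fibres which are met for {\it every} semisimple group and {\it every} symplectic representation, on a general curve of large genus. Knop \cite{Kn} associated to $V$ a reflection group $W_V$, its little Weyl group, and this has a Hitchin base and Prym varieties of its own. Theorem \ref{main} says that Gaiotto's subvariety maps exactly onto that base, and that a Lagrangian component is invariant under exactly those flows which act trivially on the smaller Prym variety. In particular it meets the generic fibre if and only if the vectors in $V$ with infinite stabilizer have codimension at least two. The mirror is then generically a vector bundle of positive rank. Some hypothesis on the curve is needed, for the statement fails on hyperelliptic curves of arbitrarily large genus.

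We then turn to points of finite order. Theorem \ref{torsion} shows that, among all representations of all simple groups, the binary cubics are the only one for which the generic intersection is non-empty and consists of such points. Finally Theorem \ref{sub} finds the image in the base for the Lagrangian of an arbitrary connected reductive subgroup, spherical or not, on every non-hyperelliptic curve of genus at least $8$.

The proof does not solve the equation $\mu(\psi)=\Phi$. If the image of a conic Lagrangian is too small, then a period of the tautological $1$-form vanishes on it. A monodromy argument excludes this as soon as one bundle in the family carries enough spinors to separate points. The obvious bundles with this property are highly obstructed, and we remove the obstructions by attaching handles to the curve. We do not compute the rank of the mirror or construct a hyperholomorphic connection on it.

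\section{The setting}
\subsection{The little Weyl group}\label{little}
Let $G$ be a connected complex semisimple group with maximal torus $T$ and Weyl group $W$. Identify $\lie{g}$ with its dual by the Killing form $(\,,\,)$, and let $\chi:\lie{g}\rightarrow \lie{c}=\lie{t}/W$ be the adjoint quotient. Let $V\ne 0$ be a representation with an invariant symplectic form $\langle\,,\,\rangle$, and define $\mu$ by $(\mu(v),\xi)=\langle \xi v,v\rangle$. A trivial summand does not affect $\mu$, so we assume throughout that $V^G=0$.

We need the following facts from invariant theory. There is a rational subspace $\lie{a}\subseteq\lie{t}$ and a reflection group $W_V$ on $\lie{a}$, induced by elements of $W$, such that $\chi\mu$ factors as
$$V\stackrel{\nu}\longrightarrow \lie{c}_V=\lie{a}/W_V\longrightarrow \lie{c}.$$
The map $\nu$ is $G$-invariant and homogeneous, and
\begin{itemize}
\item[(a)] $\nu$ is flat and surjective with irreducible general fibre,
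\item[(b)] $\nu$ is smooth outside a subset of codimension at least two,
\item[(c)] any rational map from $\tilde V=V\times_{\lie{c}_V}\lie{a}$ to an abelian variety is constant.
\end{itemize}
The factorization and (a) are due to Knop \cite{Kn}, and (b) is Theorem 5.9 of Losev \cite{Los}. Knop also proves that the general fibres of $V/\!/G\rightarrow \lie{c}_V$ are rational, and that those of $V\rightarrow V/\!/G$ are homogeneous bundles whose fibre is the product of a torus and a vector space. So the irreducible variety $\tilde V$ maps to $\lie{a}$ through two fibrations with unirational general fibres, which gives (c).

Since $W_V$ is a reflection group defined over $\Q$ it is a Weyl group. Thus
$$\lie{a}=\lie{a}_0\oplus\lie{a}_1\oplus\dots\oplus\lie{a}_l$$
over $\Q$, where $W_V$ fixes $\lie{a}_0$ and the other summands are non-trivial, absolutely irreducible and pairwise inequivalent.

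\subsection{Cameral curves}\label{cam}
Let $\Sigma$ be a curve of genus $g\ge 2$ with canonical bundle $K$. We write ${\mathcal M}$ for the moduli space of topologically trivial semistable $G$-Higgs bundles and $h:{\mathcal M}\rightarrow {\mathcal B}$ for the Hitchin map, which is proper. Let ${\mathcal N}$ be the smooth moduli space of stable bundles with only central automorphisms, so that $T^*{\mathcal N}\subset{\mathcal M}$.

Take generators $p_i$ of $\C[\lie{a}]^{W_V}$, of degrees $d_i$, and put
$${\mathcal B}_V=\bigoplus_i H^0(\Sigma,K^{d_i}).$$
The map $\lie{c}_V\rightarrow\lie{c}$ induces $\iota:{\mathcal B}_V\rightarrow{\mathcal B}$, which is finite because it is homogeneous and $\iota^{-1}(0)=0$. A point $b\in{\mathcal B}_V$ defines a $W_V$-covering $\pi:\Sigma_b\rightarrow\Sigma$ in the total space of $\lie{a}\otimes K$ by the equations $p_i(\lambda)=b_i$. Here $\lambda$ is the tautological $\lie{a}$-valued $1$-form.

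Call $b$ {\it regular} if it is transverse to the discriminant of $\lie{a}\rightarrow\lie{c}_V$, and does not lie entirely in the proper closed set where $\lie{c}_V\rightarrow \lie{c}$ fails to be an immersion. Then $d\iota$ is injective at $b$ and $\Sigma_b$ is smooth. It is also connected, since $\pi_*{\mathcal O}$ is the sum of ${\mathcal O}$ and negative powers of $K$.

Let $A$ be the quotient of $T$ whose characters are those lying in $\lie{a}$, and let $\Prym_b$ be the identity component of $(\Jac(\Sigma_b)\otimes X_*(A))^{W_V}$. The invariant $1$-forms on $\lie{a}$ are freely generated by the $dp_i$ \cite{Sol}, so its Lie algebra is
$$(H^1(\Sigma_b,{\mathcal O})\otimes\lie{a}^*)^{W_V}=\bigoplus_i H^1(\Sigma,K^{1-d_i})={\mathcal B}_V^*.$$
The form $\lambda$ defines a holomorphic $1$-form on $\Prym_b$. By Euler's identity its value on $\xi=(\xi_i)\in{\mathcal B}_V^*$ is
\begin{equation}
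\lambda(\xi)=|W_V|\sum_i d_i\int_{\Sigma}\xi_ib_i .
\label{euler}
\end{equation}
Up to a constant this is the value of $\xi$ on the vector at $b$ generating the $\C^*$-action. We shall integrate $\lambda$ over classes in
$$H_b=H_1(\Prym_b,\Q)=H_{b,0}\oplus\dots\oplus H_{b,l},\qquad H_{b,i}=(H_1(\Sigma_b,\Q)\otimes\lie{a}^*_{i,\Q})^{W_V}.$$
Note that $H_{b,0}=H_1(\Sigma,\Q)\otimes\lie{a}^*_{0,\Q}$.

To compare this with the symmetries of the fibre over $a=\iota(b)$, which may be very singular, we use the regular centralizer $J\rightarrow\lie{c}$, as in \S\S 2.1, 2.4 and 4.3 of \cite{Ngo}. Torsors under $a^*J$ act on the Higgs bundles over $a$, preserving their automorphism groups. Let ${\mathcal P}_a$ be the identity component of this group of torsors. Apart from finite automorphism groups, which play no role, it is a commutative algebraic group with Lie algebra ${\mathcal B}^*$. The Lie algebra of $J$ is spanned by the gradients of the invariant polynomials, and $\xi\in{\mathcal B}^*$ acts by the Hamiltonian vector field of $\xi\circ h$. We let ${\mathcal P}_a$ act on its fibre in the symplectic orbifold of Higgs bundles with finite automorphism group. The stabilizer of a subvariety will mean that of its closure there.

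The pull-back of $J$ to $\lie{t}$ has a canonical homomorphism to $T$. Restricting it to $\lie{a}$ and projecting to $A$ gives a homomorphism
$$q:{\mathcal P}_a\rightarrow \Prym_b .$$
On Lie algebras the gradient of an invariant polynomial goes to the differential of its restriction to $\lie{a}$. Hence $dq$ is the transpose of $d\iota$, and $q$ is surjective for regular $b$.

\subsection{The main theorem}
Choose a spin structure $K^{1/2}$. For a principal $G$-bundle $P$ put $E=P(V)\otimes K^{1/2}$. A spinor $\psi\in H^0(\Sigma,E)$ gives a Higgs field $\mu(\psi)$, and {\it Gaiotto's subvariety} ${\mathcal L}_V\subset{\mathcal M}$ is the closure of the set of stable Higgs bundles $(P,\mu(\psi))$. It is isotropic \cite{H},\cite{GR}. Since $h(P,\mu(\psi))=\iota(\nu(\psi))$, its image is contained in $\iota({\mathcal B}_V)$ on any curve.

\begin{thm}\label{main}
Let $\Sigma$ be a general curve of genus $g\ge 130(\dim V)^2$, with any spin structure. Then
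$$h({\mathcal L}_V)=\iota({\mathcal B}_V).$$
More precisely, ${\mathcal L}_V$ has a Lagrangian component $\Lambda$, the closure of a conormal bundle in $T^*{\mathcal N}$, which maps onto $\iota({\mathcal B}_V)$. For general $b\in{\mathcal B}_V$ and $a=\iota(b)$, the stabilizer of $\Lambda\cap h^{-1}(a)$ in ${\mathcal P}_a$ has the same identity component as the kernel of $q$.
\end{thm}

\begin{cor}\label{full}
On such a curve ${\mathcal L}_V$ meets the generic fibre of $h$ if and only if the set of vectors in $V$ with infinite stabilizer has codimension at least two. In that case it meets every fibre, and the generic intersection is finite and transverse.
\end{cor}
\begin{prf}
We must show that the condition is equivalent to $\lie{c}_V=\lie{c}$. The derivative $d\mu$ is surjective exactly where the stabilizer is finite. The map $\chi$ is smooth exactly at regular elements, and the irregular ones have codimension three. If $\chi\mu$ is smooth at $v$, then the image of $d\mu$ contains $[\lie{g},\mu(v)]=\ker d\chi$ and so is everything. The condition is therefore equivalent to the smoothness of $\chi\mu$ outside codimension two.

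If $\lie{c}_V=\lie{c}$ this is (b). Conversely, it forces $\lie{a}=\lie{t}$. If a reflection of $W$ were missing from $W_V$, then $\lie{c}_V\rightarrow \lie{c}$ would ramify along a divisor, and by (a) the map $\chi\mu$ would be singular along a divisor.

The last assertion follows from $\dim{\mathcal L}_V\le\dim{\mathcal B}$ and generic smoothness.
\end{prf}

\begin{rmk}
In the situation of the corollary, ${\mathcal L}_V$ is a finite unramified covering of an open set in ${\mathcal B}$, and its Fourier--Mukai transform there is a vector bundle of positive rank. More generally, suppose that the fibre over a general $a\in\iota({\mathcal B}_V)$ is an abelian variety. Counting dimensions, $\Lambda$ meets it in finitely many translates of the connected kernel of $q$. The transform is then supported on the image of the dual of $\Prym_b$. So the support of the mirror of $\Lambda$ is the image of the dual integrable system for $(\lie{a},W_V)$, as is predicted for real forms in \cite{BS} and for spherical varieties in \cite{HLM}. Over singular fibres we assert only the theorem as stated.
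\end{rmk}

\begin{exs}

\noindent 1. Take $G=SL(2,\C)$. For $V=\C^2$ we have $\lie{a}=0$. For two copies of $\C^2$ we have $\lie{a}=\lie{t}$ and $W_V=1$, and the image consists of the squares of holomorphic $1$-forms. Every other $V$ satisfies the condition of the corollary.

\noindent 2. For $SL(2,\C)^3$ acting on $\C^2\otimes\C^2\otimes\C^2$, the space $\lie{a}$ is the diagonal and $W_V=\pm 1$. The map $q$ multiplies three line bundles on the same spectral curve, and we recover the constraint on their product found in \cite{H}.

\noindent 3. If $G$ is simple, the conjugates of any $\xi\ne 0$ span $\lie{g}$, so $\xi$ has rank at least $\dim V/\dim G$ on $V$. Letting $\xi$ vary in $\PP(\lie{g})$, we see that the condition of the corollary holds whenever $\dim V\ge \dim G(\dim G+1)$.

\noindent 4. For three copies of $\C^2$, $\det\mu(\psi)$ is a multiple of $\sum_{i<j}\langle\psi_i,\psi_j\rangle^2$, a sum of squares of $1$-forms. On a hyperelliptic curve it lies in a subspace of dimension $2g-1$. So the theorem is false for these curves.
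\end{exs}

\section{Periods}
\subsection{Conic Lagrangians}
Hitchin observed that a $\C^*$-invariant Lagrangian meets smooth fibres in translates of an abelian subvariety (see \cite{KV}, and also \cite{HS}). We need a version of this relative to ${\mathcal B}_V$.

\begin{prp}\label{conic}
Take an irreducible family of pairs $(P,\psi)$ on $\Sigma$, invariant under rescaling $\psi$ and with $\nu(\psi)$ regular. Suppose that the associated Higgs bundles have finite automorphism groups and sweep out a Lagrangian $\Lambda$. Let $Z\subseteq{\mathcal B}_V$ be the closure of the set of points $\nu(\psi)$.

Then for general $b\in Z$ there is an abelian subvariety $B\subseteq\Prym_b$ on which $\lambda$ vanishes and whose dimension is the codimension of $Z$. The stabilizer of the fibre of $\Lambda$ over $\iota(b)$ has the same identity component as $q^{-1}(B)$.
\end{prp}
\begin{prf}
At a general point of any component of the fibre over $a=\iota(b)$, the derivative $dh$ maps $T\Lambda$ onto $d\iota(T_bZ)$. The Hamiltonian vector field of $\xi\in{\mathcal B}^*$ is killed by $dh$. Since $\Lambda$ is Lagrangian, it is tangent to $\Lambda$ at such a point if and only if $\xi$ annihilates $dh(T\Lambda)$. This means that $dq(\xi)$ lies in the conormal space $N_b^*Z$.

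The stabilizer is therefore an algebraic subgroup of ${\mathcal P}_a$ with Lie algebra $dq^{-1}(N^*_bZ)$. As $dq$ is surjective, its identity component maps onto an abelian subvariety $B$ with Lie algebra $N_b^*Z$. Finally $Z$ is $\C^*$-invariant, so $\lambda$ vanishes on $N^*_bZ$ by (\ref{euler}).
\end{prf}

\subsection{Linear systems of spinors}
Say that a regular point $b$ has {\it independent periods} if every class in $H_b$ on which $\lambda$ integrates to zero lies in $H_{b,0}$.

\begin{lemma}\label{spread}
In an irreducible family of curves with regular points $b$, if one member has independent periods then so does the very general member.
\end{lemma}
\begin{prf}
After a resolution we may assume that the parameter space is smooth and connected. The classes whose period vanishes identically on an open set form a local subsystem $H^{\rm null}$, by analytic continuation. There are countably many classes, so at a very general point every class with zero period belongs to $H^{\rm null}$. If $H^{\rm null}$ lies in $H_{b,0}$ at one point, it does so everywhere.
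\end{prf}

A subspace $S\subseteq H^0(\Sigma,E)$ {\it separates points} if $S\rightarrow E_x\oplus E_y$ is surjective for all $x\ne y$. In the next proof, the idea of testing irreducibility on a fibre square is borrowed from Katz \cite{Katz}.

\begin{prp}\label{lef}
If $S$ separates points, then for very general $s\in S$ the point $\nu(s)$ is regular and has independent periods.
\end{prp}
\begin{prf}
Evaluation $S\times\Sigma\rightarrow E$ is smooth and surjective. By (a) and (b) the discriminant pulls back to a reduced divisor in $S\times\Sigma$, whose general fibre over $S$ is then reduced and finite. So the open set $S^{\circ}$ where $\nu(s)$ is regular is non-empty. Write $\Sigma_s$ for the cameral curve of $\nu(s)$. We shall find the monodromy invariants in $H^2(\Sigma_s\times\Sigma_s,\Q)$.

Let $\tilde E\rightarrow E$ be the $W_V$-covering with fibre $\tilde V$ over each point of $\Sigma$. Let $U\subset\tilde E$ be the complement of the inverse image of the discriminant, and $X$ a smooth projective compactification of $U$. Since $X$ is birational to $\Sigma\times\tilde V$, property (c) gives $H^1(X,\Q)=H^1(\Sigma,\Q)$. Each $s\in S^{\circ}$ defines a map $\Sigma_s\rightarrow X$.

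Let $Y\rightarrow S^{\circ}$ be the smooth projective family with fibres $\Sigma_s\times\Sigma_s$. Let $Y'\subset Y$ be the open set where both points are unramified and lie over distinct points of $\Sigma$. Because $S$ separates points, $Y'$ is open in an affine bundle over an open subset of $U\times U$. The lowest weight part of the cohomology of a smooth variety maps onto that of any dense open set \cite[3.2.17]{Del}. So the weight $2$ part of $H^2(Y',\Q)$ is the image of $H^2(X\times X,\Q)$.

Now an invariant class $\alpha\in H^2(\Sigma_s\times\Sigma_s,\Q)$ extends to a smooth compactification of $Y$ \cite[4.1.1]{Del}. Hence there is a class $\beta$ pulled back from $X\times X$ such that $\alpha-\beta$ vanishes on the fibre $Y'_s$. Then $\alpha-\beta$ is a combination of the curves in the complement of $Y_s'$. These are the graphs of the elements of $W_V$, together with horizontal and vertical curves. Taking the K\"unneth component in $H^1\otimes H^1$, we find that every endomorphism of $H_1(\Sigma_s,\Q)$ which commutes with monodromy is the sum of an element of $\Q[W_V]$ and an endomorphism of the summand $H_1(\Sigma,\Q)$.

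The monodromy is semisimple \cite[4.2.6]{Del} and commutes with $W_V$. By the double commutant theorem the local systems $H_{b,1},\dots,H_{b,l}$ on $S^{\circ}$ are irreducible, non-trivial and pairwise inequivalent, while $H_{b,0}$ is constant. So a local subsystem which is not contained in $H_{b,0}$ contains some $H_{b,i}$ with $i\ge 1$.

If $H^{\rm null}$ contained $H_{b,i}$, then the $\lie{a}_i$-component of $\lambda$ would have no periods and so would vanish for every $s$. This is impossible, since $S$ generates $E$ and $\nu$ is surjective. Hence $H^{\rm null}\subseteq H_{b,0}$.
\end{prf}

\section{Bundles with many spinors}
To use the last two propositions together we need a linear system which separates points, lies on a Lagrangian component and deforms with the curve. The last two properties will come from a Petri condition. A related condition appears in \cite{Br}. Ours has to allow for the endomorphisms of $V$.

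\subsection{A local model}
The algebra $R=\End_G V$ is semisimple, and the symplectic form gives it an adjoint $r\mapsto r^*$. For an $R$-module $S$, let ${\mathcal Q}(S)$ be the space of symmetric bilinear forms satisfying
$$Q(r\psi,\psi')=Q(\psi,r^*\psi').$$
We use the standard reduction of a Fredholm problem to finite dimensions in the following form.

\begin{lemma}\label{red}
Let $F_t:{\mathcal X}\rightarrow{\mathcal Y}$ be a holomorphic family of $R$-linear Fredholm operators between Hilbert spaces, and put $S=\ker F_0$. Suppose given a continuous bilinear pairing on ${\mathcal Y}\times{\mathcal X}$, with $(ry,x)=(y,r^*x)$, which identifies $\coker F_0$ with $S^*$ and makes $L_t(x,x')=(F_tx,x')$ symmetric.

Then for small $t$ there are $R$-linear maps $\psi\mapsto\psi_t$ from $S$ to ${\mathcal X}$, holomorphic in $t$ and with $\psi_0=\psi$, such that the forms
$$D_t(\psi,\psi')=L_t(\psi_t,\psi'_t)$$
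lie in ${\mathcal Q}(S)$, and the family $D_t:S\rightarrow S^*$ is quasi-isomorphic to $F_t$. On $\ker D_t\cong \ker F_t$ the derivatives of $D_t$ and $L_t$ agree.
\end{lemma}
\begin{prf}
Choose an $R$-invariant complement $N\cong S^*$ to the image of $F_0$. Its annihilator ${\mathcal X}'$ is an invariant complement to $S$, and $F_t:{\mathcal X}'\rightarrow{\mathcal Y}/N$ is invertible for small $t$. Let $\psi_t$ be the unique element of $\psi+{\mathcal X}'$ with $F_t\psi_t\in N$. Then $F_t\psi_t=D_t(\psi,\cdot)$, which gives the quasi-isomorphism. The last statement follows by differentiating the definition of $D_t$.
\end{prf}

This applies to the Dirac operator on $E$ with $L_t=\int_{\Sigma}\langle\bar\partial_t\psi,\psi'\rangle$, the functional of \cite{Gai},\cite{H}. We may vary the curve as well as the bundle, for a Beltrami differential $\beta$ adds the symmetric term
$$-\frac12\int_{\Sigma}\beta\,(\langle\partial\psi,\psi'\rangle+\langle\partial\psi',\psi\rangle),$$
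where $\partial$ comes from a fixed $G$-connection.

Say that $P\in{\mathcal N}$, with $S=H^0(\Sigma,E)$, satisfies the {\it Petri condition} if the map
\begin{equation}
H^1(\Sigma,P(\lie{g}))\rightarrow{\mathcal Q}(S),\qquad \dot A\mapsto\int_{\Sigma}\langle \dot A\psi,\psi'\rangle
\label{petri}
\end{equation}
is surjective. Let ${\mathcal E}$ be the moduli stack of quadruples $(\Sigma,K^{1/2},P,\psi)$ with $P\in{\mathcal N}$. Let ${\mathcal E}^{\rm sm}$ be the open part where the projection to the moduli of spin curves is smooth.

\begin{prp}\label{smooth}
If $P$ satisfies the Petri condition, then a general $\psi\in S$ defines a point of ${\mathcal E}^{\rm sm}$. On any spin curve, each component of the fibre of ${\mathcal E}^{\rm sm}$ sweeps out a conic Lagrangian in $T^*{\mathcal N}$.
\end{prp}
\begin{prf}
Let $t$ parametrize the deformations of $(\Sigma,P)$. By the lemma, ${\mathcal E}$ is locally given by the equation $D_t\psi=0$. The Petri condition says that $t\mapsto(\Sigma_t,D_t)$ is a submersion. So it is enough to see that
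$$\{(Q,\psi)\in{\mathcal Q}(S)\times S: Q\psi=0\}$$
is smooth at $(0,\psi)$. But it is a vector bundle over the open set of $\psi$ where the linear map $Q\mapsto Q\psi$ has maximal rank.

Now fix the curve, take any $P\in{\mathcal N}$ and put $f(t,\psi)=D_t(\psi,\psi)$. The space of pairs is defined by $\partial f/\partial\psi=0$, and on it $\partial f/\partial t=\mu(\psi)$. The image of its Zariski tangent space in the tangent space of $T^*{\mathcal N}$ is thus a symplectic reduction of the graph of the Hessian of $f$, and so is a Lagrangian subspace. Where the space of pairs is smooth, the map therefore has constant rank and Lagrangian image. Rescaling $\psi$ preserves each component.
\end{prf}

\subsection{Attaching handles}
\begin{prp}\label{handles}
For each $g\ge 130(\dim V)^2$ and each parity there is a spin curve $\Sigma$ of genus $g$ and a bundle $P\in{\mathcal N}$ such that, with $S=H^0(\Sigma,E)$,
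\begin{itemize}
\item[(i)] $P$ satisfies the Petri condition,
\item[(ii)] $S$ separates points,
\item[(iii)] for each $x\in\Sigma$ there is $y\ne x$ such that $S\rightarrow E\vert_{2x+y}$ is surjective.
\end{itemize}
\end{prp}
\begin{prf}

\noindent 1. Start with a smooth plane curve $C$ of degree $9$ or $11$, with spin structure ${\mathcal O}(3)$ or ${\mathcal O}(4)$. The genus is $28$ or $45$, and $\Gamma=H^0(C,K^{1/2})$ has dimension $10$ or $15$. Any divisor of degree at most $4$ imposes independent conditions on $\Gamma$. The trivial bundle has spinors $S_0=V\otimes\Gamma$. Put $m=\dim{\mathcal Q}(S_0)$ and $k=g-g(C)$. With $n=\dim V\ge 2$ we have $m\le 15n(15n+1)/2$, so the bound on $g$ gives $k>m$.

Choose $k$ pairs of points $x_j,y_j$, with coordinates $z_j,w_j$ on disjoint unit discs about them. Choose also elements $u_j\in G$ and small numbers $\tau_j\ne 0$. Omitting the index, we attach a handle by identifying the annuli $|\tau|^2<|z|<1$ and $|\tau|^2<|w|<1$ through
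$$zw=-\tau^2,\qquad dw^{1/2}=\tau z^{-1}dz^{1/2},$$
and we glue the trivial bundle by $u$. This gives a spin curve $\Sigma$ of genus $g$ and a topologically trivial flat bundle $P$.

A spinor on $\Sigma$ has local expressions $f(z)dz^{1/2}$ and $\varphi(w)dw^{1/2}$ with $uf(z)=\tau z^{-1}\varphi(w)$. In terms of Laurent coefficients this says that, for $i\ge 0$,
\begin{equation}
f_{-i-1}-(-1)^i\tau^{2i+1}u^{-1}\varphi_i=0,\qquad \varphi_{-i-1}+(-1)^i\tau^{2i+1}uf_i=0 .
\label{glue}
\end{equation}
Let ${\mathcal X}$ be the space of holomorphic sections of $V\otimes K^{1/2}$ outside the unit discs with $L^2$ boundary values. Let ${\mathcal Y}$ be the space of negative Fourier series on the $2k$ circles, paired with ${\mathcal X}$ by the sum of residues. The left hand sides of (\ref{glue}) define an operator $F_{\tau,u}:{\mathcal X}\rightarrow{\mathcal Y}$, holomorphic also across $\tau_j=0$.

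At $\tau=0$ it is Fredholm, with kernel $S_0$ and cokernel $H^1(C,V\otimes K^{1/2})=S_0^*$. The form $L_0$ is symmetric by Cauchy's theorem, and each handle adds to it the symmetric term
$$\sum_{i\ge 0}(-1)^i\tau^{2i+1}(\langle uf_i,\varphi_i'\rangle+\langle uf'_i,\varphi_i\rangle).$$
By Lemma \ref{red} the spinors on $\Sigma$ are the kernel of a form in ${\mathcal Q}(S_0)$,
\begin{equation}
D(\tau,u)=\sum_{j=1}^k\tau_jQ(x_j,y_j,u_j)+O(|\tau|^2),
\label{first}
\end{equation}
where
$$Q(x,y,u)(\psi,\psi')=\langle u\psi(x),\psi'(y)\rangle+\langle u\psi'(x),\psi(y)\rangle .$$
If $V$ is replaced by an orthogonal line, the same reduction gives a skew form on $\Gamma$. So the spin structure on $\Sigma$ has the parity of $\dim\Gamma$.

\noindent 2. We claim that the forms $Q(x,y,u)$ span ${\mathcal Q}(S_0)$, even with $u$ restricted to a maximal compact subgroup $G_c$. Evaluations at points span $\Gamma^*$. So any element of ${\mathcal Q}(S_0)$ is a sum of bilinear forms $\langle e\psi(x),\psi'(y)\rangle$ with $x\ne y$, where $e\in\End V$ commutes with $R$. The commutant of $R$ is spanned by $G_c$, and symmetrizing proves the claim.

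The derivatives of $Q(x,y,u)$ with respect to $u$ also span. Indeed the products $\xi u$, for $\xi\in\lie{g}$ and $u\in G_c$, span a two-sided ideal in the commutant of $R$. Since $V^G=0$ this ideal acts non-trivially on each irreducible summand, and so is the whole commutant.

For a generic choice of the points and of $u_j\in G_c$, it follows that any $m$ of the forms $Q_j=Q(x_j,y_j,u_j)$ are a basis, and that their derivatives in the $u_j$ span. We may also assume that the $u_j$ generate a dense subgroup of $G_c$. Then $P$ is stable with only central automorphisms \cite{Ram}.

\noindent 3. Since $k>m$ there is a relation $\sum c_jQ_j=0$ with every $c_j\ne 0$. By (\ref{first}) and the implicit function theorem there is a holomorphic arc
$$\tau(\epsilon)=\epsilon c+O(\epsilon^2)\qquad\mbox{with}\qquad D(\tau(\epsilon),u)=0.$$
For small $\epsilon\ne 0$ we obtain a smooth curve $\Sigma(\epsilon)$ on which {\it all} the spinors survive, so that $S\cong S_0$ as an $R$-module.

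The derivative of $\epsilon^{-1}D$ with respect to $u$ tends to that of $\sum c_jQ_j$, and so has rank $m$ for small $\epsilon$. Its kernel consists of the variations of $u$ along which all spinors extend to first order. This is also the kernel of (\ref{petri}) on these variations. So (\ref{petri}) has rank $m$, which proves (i).

\noindent 4. For the remaining properties we complete the family at $\epsilon=0$ by a spin curve in the sense of Cornalba \cite{Cor}. On each handle introduce $\zeta\in\PP^1$ by $z\zeta=\tau$ and $w\zeta^{-1}=-\tau$. We get a proper flat family whose central fibre $\Sigma(0)$ is $C$ with a line joining each $x_j$ to $y_j$. The bundle $E$ extends, with transition relation $uf=\zeta\varphi$, and is $V\otimes{\mathcal O}(1)$ on each line. The spinors extend too, since (\ref{glue}) gives
$$f=\sum_{i\ge 0}f_iz^i+\zeta u^{-1}\sum_{i\ge 0}\varphi_iw^i$$
and a similar formula for $\varphi$. Their limits are the elements of $S_0$, continued along each line by the unique section with the given values at its two ends.

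Take a subscheme of length $2$ in $\Sigma(0)$. If it is supported at a node, enlarge it to the first order neighbourhood of the node. To prescribe a section on it, first choose a suitable section on each line that it meets. What remains is to prescribe an element of $S_0$ on a divisor of $C$ of degree at most $4$, and this is possible. If the subscheme is supported at one point, the degree is at most $3$, and we can prescribe the value at a further point of $C$ as well. Surjectivity is an open condition and the relative Hilbert scheme of length $2$ subschemes is proper. So (ii) and (iii) hold for small $\epsilon$.
\end{prf}

\subsection{Proof of Theorem \ref{main}}\label{pf}
Fix a parity and take $S$ from Proposition \ref{handles}. By Propositions \ref{lef} and \ref{smooth}, a general element of $S$ lies in the open part of ${\mathcal E}^{\rm sm}$ where $\nu(\psi)$ is regular. Let ${\mathcal Z}$ be the connected component of this open set which contains it. Then ${\mathcal Z}$ is irreducible and smooth over the moduli of spin curves of the given parity. The latter is irreducible, so ${\mathcal Z}$ dominates it.

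A very general point of ${\mathcal Z}$ has three properties:
\begin{itemize}
\item $b=\nu(\psi)$ has independent periods, by Proposition \ref{lef} and Lemma \ref{spread};
\item $\End\Jac(\Sigma)=\Z$, because $\Sigma$ is very general;
\item $\ell(\lambda)\ne 0$ for every non-zero $\ell\in\lie{a}^*_{0,\Q}$, because each of these open conditions holds at a general point of $S$.
\end{itemize}
Take a very general spin curve, a component of the fibre of ${\mathcal Z}$ over it, and a very general point of that component. By Proposition \ref{smooth} we may apply Proposition \ref{conic}, and we obtain an abelian subvariety $B$ on which $\lambda$ vanishes.

By the first property, $H_1(B,\Q)$ is a Hodge substructure of $H_1(\Sigma,\Q)\otimes\lie{a}^*_{0,\Q}$. By the second, it equals $H_1(\Sigma,\Q)\otimes I$ for a subspace $I\subseteq\lie{a}^*_{0,\Q}$. For $\ell\in I$ the holomorphic form $\ell(\lambda)$ on $\Sigma$ then has no periods, so $I=0$ by the third. Thus $B=0$ and $Z={\mathcal B}_V$.

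So ${\mathcal Z}$ dominates the universal family of bases ${\mathcal B}_V$. It follows that, on a Zariski open set of spin curves, each component of the fibre of ${\mathcal Z}$ dominates ${\mathcal B}_V$. Each curve has finitely many spin structures, so a general curve has all of them in these open sets.

Let $\Lambda\subset{\mathcal M}$ be the closure of the image of such a component. It is a conic Lagrangian meeting $T^*{\mathcal N}$, and hence the closure of a conormal bundle. It is a component of ${\mathcal L}_V$ because ${\mathcal L}_V$ is isotropic. Since $h$ is proper, $h(\Lambda)=\iota({\mathcal B}_V)$. The stabilizer is given by Proposition \ref{conic} with $B=0$. \hfill $\Box$

\begin{rmk}
If $V$ is irreducible, ${\mathcal Q}(S)$ consists of all symmetric forms, and a general form which kills $\psi$ has corank one. Then $\Lambda$ is the conormal variety of a component of the determinant divisor, as in \cite{H}. For reducible $V$ it may lie over a deeper Brill--Noether locus.
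\end{rmk}

\section{Points of finite order}
Assume now that $V$ satisfies the condition of Corollary \ref{full}, so that $\lie{c}_V=\lie{c}$. We take the Hitchin section as the origin of each smooth fibre.

\begin{thm}\label{torsion}
Let $\Sigma$ be very general of genus $g\ge 130(\dim V)^2$. Then every point in which $\Lambda$ meets a very general fibre has infinite order, unless $V$ is multiplicity free and $\dim V=\dim G+\rk G$. For simple $G$ the only exception is $S^3\C^2$ for $SL(2,\C)$.
\end{thm}
\begin{prf}
A Higgs bundle with smooth cameral curve has a canonical Borel reduction on that curve, and hence a $T$-bundle. For the Hitchin section this $T$-bundle is induced from $K^{1/2}$. So at a point of order $n$, its $n$-th power agrees with a fixed $T$-bundle induced from $K^{1/2}$. For each $n$ this is a closed condition on the irreducible family ${\mathcal Z}$ of Section \ref{pf}. If all these closed sets are proper, the first assertion follows. We may therefore suppose that the condition holds on the whole of ${\mathcal Z}$ for some $n$, and in particular for general $s\in S$.

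\noindent 1. Let $V'\subseteq V$ be the set where $\chi\mu$ is smooth. There $\mu(v)$ is regular, so its inverse image $\tilde V'\subseteq\tilde V$ is the smooth variety of pairs consisting of $v$ and a Borel subalgebra containing $\mu(v)$. It carries a $T$-bundle ${\mathcal T}$ pulled back from the flag variety. We claim that ${\mathcal T}^n$ is trivial.

Let ${\mathcal C}\rightarrow S\times\Sigma$ be the universal cameral covering, and ${\mathcal C}'$ the smooth open set where $s(x)$ lies in $V'$. The bundle ${\mathcal T}$ is defined on ${\mathcal C}'$. By (b), the general fibre of ${\mathcal C}'\rightarrow S$ is the complete curve $\Sigma_s$. So each line bundle associated to ${\mathcal T}^n$, after twisting by a power of $K^{1/2}$, is trivial over an open set in $S$. It is then represented by a divisor lying over hypersurfaces in $S$. We show that any irreducible hypersurface $S_1\subset S$ has reduced and irreducible inverse image, so that this divisor is principal.

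If $S_1$ meets $S^{\circ}$ this is clear, since $\Sigma_s$ is then smooth and connected. Otherwise take a general $s\in S_1$. The section $\nu(s)$ fails to be transverse to the discriminant at some point $x$, and the same holds on the affine space $S_2$ of spinors with the same $1$-jet at $x$. Since $s$ is general, $S_2\subseteq S_1$. By Proposition \ref{handles} (iii), $S_2$ maps onto $E_y$ for some $y$. As $\tilde V$ is irreducible, the covering is connected and unramified over a dense open part of $S_2\times\{y\}$. We may take this to lie in the smooth locus of $S_1\times\Sigma$. The covering is therefore irreducible and generically unramified over $S_1\times\Sigma$, as required.

Now fix $x\in\Sigma$ and a linear splitting of $S\rightarrow E_x$. This embeds $\tilde V'$ in ${\mathcal C}'$ over the point $x$, and the claim follows.

\noindent 2. Fix a Borel subalgebra $\lie{b}\supset\lie{t}$ and consider the principal bundle over $\tilde V'$
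$$\hat V=\{(v,u)\in V'\times G:\Ad(u^{-1})\mu(v)\in\lie{b}\}.$$
A trivialization of ${\mathcal T}^n$ is a map $f:\hat V\rightarrow T$ which transforms under the Borel subgroup by the $n$-th power of its projection to $T$. The cone $\tilde V$ is finite and flat over $V$ and smooth in codimension one, so it is normal. Hence the invertible functions on $\tilde V'$ are constant, and $f$ is unique up to a constant. It follows that $f$ is $G$-invariant and homogeneous in $v$.

Write $\lambda$ for the $\lie{t}$-component of $\Ad(u^{-1})\mu(v)$, and put
$$\theta=(\Ad(u^{-1})\mu(v),u^{-1}du)-\frac1n(\lambda,f^{-1}df).$$
This form is invariant under the Borel subgroup, and its two terms cancel on vertical vectors. So it descends to $\tilde V'$. It is $G$-invariant, has weight $2$ under rescaling $v$, and takes the value $(\mu(v),\xi)$ on the vector field of $\xi\in\lie{g}$.

Averaging over the sheets gives a regular $1$-form $\bar\theta$ with the same properties on $V'$, and hence on $V$. Having weight $2$, it has linear coefficients, so $d\bar\theta$ is constant. Cartan's formula gives
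$$d\bar\theta(\xi v,\cdot)=-d(\mu,\xi)=-2\langle\xi v,\cdot\rangle .$$
The vectors $\xi v$ span $V$, so $d\bar\theta$ is $-2$ times the symplectic form.

On a general fibre of $\mu$ we may take $u$ and $\lambda$ constant on each sheet, and then $\theta$ is closed. The fibre is therefore isotropic. Its tangent space is $(\lie{g}v)^{\perp}$, so the general orbit is coisotropic, which means that $V$ is multiplicity free \cite{Kn}. Moreover $(\lie{g}v)^{\perp}$ now consists of the vectors $\xi v$ with $[\xi,\mu(v)]=0$. Hence $\dim V-\dim G=\rk G$.

\noindent 3. In this case all invariants of $V$ come from $\lie{c}$, so there are none of degree $2$. Thus $V$ is a sum of distinct irreducible symplectic representations. For simple $G$, those of dimension at most $\dim G+\rk G$ are as follows.
$$\begin{array}{c|cccccccc}
G& A_1&A_5&B_5&B_6&C_3&C_r\ (r\ne 1,3)&D_6&E_7\\ \hline
\mbox{dimensions}&2,4&20&32&64&6,14&2r&32,32&56\\
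\dim G+\rk G&4&40&60&84&24&2r^2+2r&72&140
\end{array}$$
The required dimension is reached only by $S^3\C^2$. There the points are indeed $3$-torsion, by \cite{H}.
\end{prf}

In particular, on these curves the torsion condition discussed in \cite{H} is not necessary for any odd symmetric power beyond the third.

\section{Reductive subgroups}
Gaiotto's construction applies also to the cotangent bundle of $X=G/H$, where $H$ is a connected reductive subgroup. A pair is now an $H$-bundle $P$ together with a section $\Phi$ of $E=P(\lie{h}^{\perp})\otimes K$. For symmetric spaces these are Higgs bundles for a real form, and for spherical varieties they are the objects of \cite{HLM}. Here we make no such assumption.

The variety $X$ has a Cartan space $\lie{a}$ and a little Weyl group $W_X$, and the resulting map on $T^*X$ has properties (a) and (b): see \cite{Kn2} and \cite[Theorems 1.1, 5.8]{Los}. Its $W_X$-covering is swept out under $G$ by the conormal bundle to the general orbits of a maximal unipotent subgroup \cite[\S3]{Kn2}. So it is unirational, and (c) holds. Since $T^*X=G\times_H\lie{h}^{\perp}$ and $H$ is connected, the same three properties hold for $\nu:\lie{h}^{\perp}\rightarrow\lie{a}/W_X$. We obtain a base ${\mathcal B}_X$, and Propositions \ref{conic} and \ref{lef} apply with the same proofs. No handles are needed this time.

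\begin{thm}\label{sub}
On any non-hyperelliptic curve of genus $g\ge 8$, the points $\nu(\Phi)$ are dense in ${\mathcal B}_X$.
\end{thm}
\begin{prf}
Call a pair of elements of $\lie{h}$ good if its centralizer in $\lie{g}$ is $\lie{g}^H$. This is a non-empty open condition. View $\alpha\in H^1(\Sigma,{\mathcal O})\otimes\lie{h}$ as a map $H^0(\Sigma,K)\rightarrow\lie{h}$. For $x\ne y$ the subspace $H^0(\Sigma,K(-x-y))$ has dimension $g-2\ge 6$. So those $\alpha$ for which its image contains no good pair have codimension at least $3$. We can therefore choose $\alpha$ so that there is a good pair in this image for all $x\ne y$.

Let $S$ be the kernel of the map $\lie{h}^{\perp}\otimes H^0(\Sigma,K)\rightarrow\lie{h}^{\perp}$ given by the bracket with $\alpha$. The image is $[\lie{h},\lie{h}^{\perp}]$, and it is already attained on sections vanishing at $x$ and $y$. Since the canonical system separates points, so does $S$.

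The topologically trivial $H$-bundles with $H^0(\Sigma,P(\lie{g}))=\lie{g}^H$ form a smooth irreducible stack. Over it the pairs $(P,\Phi)$ form a vector bundle ${\mathcal Z}$ of rank
$$(g-1)\dim\lie{h}^{\perp}+\dim(\lie{h}^{\perp})^H=\dim S.$$
The bundle defined by $\bar\partial+t\alpha$ belongs to this stack for small $t\ne 0$. As $t\rightarrow 0$ its space of Higgs fields has a limit contained in $S$, and hence equal to $S$. So $S$ lies in the closure of ${\mathcal Z}$.

At a general point of ${\mathcal Z}$ the values $\Phi(x),\Phi(y)$ are a general pair in $\lie{h}^{\perp}$, and so generate $\lie{g}$ together with $\lie{h}$. An infinitesimal automorphism of the $G$-Higgs bundle lies in $\lie{g}^H$ and commutes with them, and so vanishes. By \cite{GR} the map from pairs to Higgs bundles is Lagrangian in the derived sense, so the image of each tangent space is its own annihilator. As ${\mathcal Z}$ is smooth, an open part of it sweeps out a Lagrangian, and Proposition \ref{conic} applies.

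By Proposition \ref{lef}, the subsystem $H^{\rm null}$ on $S^{\circ}$ lies in $H_{b,0}$. But the elements of $\lie{a}_0^*$ are invariant linear forms on $\lie{h}^{\perp}$, and $S$ contains $(\lie{h}^{\perp})^H\otimes H^0(\Sigma,K)$. So the $\lie{a}_0$-component of $\lambda$ takes all values in $\lie{a}_0\otimes H^0(\Sigma,K)$, and $H^{\rm null}=0$. Thus the closure of ${\mathcal Z}$ contains a point at which no non-zero class has zero period. As in Lemma \ref{spread}, the same is true at a very general point of ${\mathcal Z}$. Hence $B=0$ and $Z={\mathcal B}_X$.
\end{prf}

\end{document}
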